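\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{key}[thm]{Key Lemma}
\theoremstyle{definition}
\newtheorem{notarem}[thm]{Notation and Remarks}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
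\newcommand{\ff}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\z}{\mathfrak{z}}

\begin{document}

\title[Maximal symmetry of Einstein solvmanifolds]{A short proof that Einstein solvmanifolds are maximally symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon and Jablonski proved that the isometry group of a left-invariant Einstein metric of negative Ricci curvature on a solvable Lie group contains, up to an automorphism, that of every other left-invariant metric. Their proof uses closed-orbit criteria from geometric invariant theory, and a later one by B\"ohm and Lafuente uses convergence of the Ricci flow. We deduce the theorem by linear algebra from the Heber--Lauret structure theorem and Mostow's theorem on self-adjoint groups. The central step is a single trace computation.
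\end{abstract}

\maketitle

A left-invariant metric on a Lie group can have many isometries besides the left translations, and these need not normalize the group. The Iwasawa subgroup of a noncompact simple Lie group, for instance, carries an Einstein metric that is invariant under the whole simple group. C.~Gordon and M.~Jablonski \cite{GJ} showed that on a solvable Lie group an Einstein metric always has as much symmetry as a left-invariant metric can have. The purpose of this note is to give a short proof of their result.

\begin{thm}[\textbf{Main Theorem}]\label{mt}
Let $S$ be a connected solvable Lie group with a left-invariant Einstein metric $g$ of negative Ricci curvature. Then $g$ is maximally symmetric: for every left-invariant Riemannian metric $h$ on $S$ there is $\psi\in\Aut(S)$ such that
$$\Isom(S,h)\subset\Isom(S,\psi^*g).$$
\end{thm}

Here $\Isom$ is the full, possibly disconnected, isometry group, and $S$ need not be completely solvable.

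\subsection*{Earlier proofs}
We know of two. The proof in \cite{GJ} moves $S$ into standard position in $\Isom(S,h)$, using the Gordon--Wilson theory of modifications \cite{GW} and a symmetry theorem from \cite{J}. Its main step shows that the nilradical of $\Isom(S,h)$ admits a nilsoliton. This is done by computing a pre-Einstein derivation and then verifying Nikolayevsky's closed-orbit criterion \cite{N}, with the help of theorems of Luna and the Hilbert--Mumford criterion. C.~B\"ohm and R.~Lafuente \cite{BL} obtain the theorem by proving that the normalized Ricci flow starting at $h$ converges smoothly to the Einstein metric, modulo automorphisms. See \cite{GJ2} for a discussion of both and for an extension to Ricci solitons.

The proof below does not call on these results. Beyond textbook material it quotes two theorems, both of which also underlie \cite{GJ}. One is Mostow's theorem on self-adjoint groups. The other is the structure theorem of Heber and Lauret, which both earlier proofs use. That theorem is deep, and its proof involves geometric invariant theory, but it concerns only $g$ and says nothing about $h$.

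\subsection*{Outline of the proof of Main Theorem~\ref{mt}}
It is enough to find an Einstein metric invariant under $G=\Isom(S,h)$. We first split the Lie algebra of $G$ as $\uf\ltimes\vf$, with $\uf$ reductive and $\vf$ a nilpotent ideal contained in the Lie algebra of $S$. The subalgebra $\uf$ is just the centralizer of a suitable element fixed by the isotropy group.

Next we show that \emph{the restriction of $g$ itself to $\vf$ is a nilsoliton}, so that there is no existence problem to solve. The component of the mean curvature vector in the center of $\uf$ supplies a candidate $D$ for the soliton derivation. The Einstein equation then forces the symmetric operator $T=\Ric_\vf+\Id-D$ to satisfy $\tr T^2\le0$. This is Key Lemma~\ref{key}. Finally, we adapt the nilsoliton to $\uf$ by Mostow's theorem and extend it to a $G$-invariant Einstein metric by an explicit formula.

The plan of passing through a nilsoliton on an ideal is that of \cite{GJ}. The last step is a version of their last step, and the metric it produces is an instance of the construction of Lafuente and Lauret \cite{LL}. What is new is the proof of the Key Lemma and the direct route to the splitting. Other borrowed ideas are credited where they occur.

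\subsection*{Organization}
Section~\ref{background} collects known facts. Section~\ref{main} proves the Main Theorem assuming the Key Lemma, which is proved in Section~\ref{keyproof}.

\section{Background}\label{background}

\begin{notarem}\label{nota}
Lie algebras are denoted by the corresponding fraktur letters, and $B_\g$ is the Killing form of $\g$. We write $\Rc$ for the Ricci tensor and $\Ric$ for the Ricci operator. For an operator $E$ on an inner product space, $\Sym E=\frac12(E+E^t)$.

The \emph{real part} $E^\R$ of a semisimple real operator $E$ acts on each complex eigenspace of $E$ by the real part of the eigenvalue. It is a real polynomial in $E$, and it is a derivation if $E$ is. The map $E\mapsto E^\R$ is linear on any space of commuting semisimple operators. If $E$ is normal, then $E^\R=\Sym E$.
\end{notarem}

\subsection{Ricci curvature}
Let $G/L$ be a Riemannian homogeneous space with reductive decomposition $\g=\lf\oplus\m$. Its \emph{mean curvature vector} $H\in\m$ is defined by $\la H,X\ra=\tr\ad X$ for $X\in\m$. If $\{Z_k\}$ is an orthonormal basis of $\m$, then by \cite[7.38]{Besse}
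\begin{equation}\label{besse}
\begin{split}
\Rc(X,X)={}&-\tfrac12\sum_k|[X,Z_k]_\m|^2+\tfrac14\sum_{k,l}\la[Z_k,Z_l]_\m,X\ra^2\\
&-\tfrac12B_\g(X,X)-\la[H,X]_\m,X\ra .
\end{split}
\end{equation}

\begin{lemma}[cf.\ \cite{LL}]\label{ricci}
Suppose that $\g=\uf\ltimes\vf$ with $\vf$ nilpotent, that $\uf=\lf\oplus\p$, and that $\m=\p\oplus\vf$ with $\p\perp\vf$. Write $\rho(X)=\ad X|_\vf$, let $\{X_i\}$ be an orthonormal basis of $\p$, and let $\Ric_\vf$ be the Ricci operator of the metric Lie algebra $\vf$.
\begin{enumerate}
\item[(i)] We have $H\in\p$, and $\Rc|_{\vf\times\vf}$ is represented by the operator
$$\Ric_\vf+\tfrac12\sum_i[\rho(X_i),\rho(X_i)^t]-\Sym\rho(H).$$
\item[(ii)] If $[\p,\p]\subset\lf$ and $X\in\p$, then
$$\Rc(X,X)=-\tfrac12B_\uf(X,X)-\tr\big((\Sym\rho(X))^2\big).$$
If in addition $\rho(X)^t\in\Der(\vf)$, then $\Rc(X,\vf)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
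Since $\vf$ is a nilpotent ideal, $H\perp\vf$ and $B_\g(\vf,\g)=0$. In \eqref{besse} use the $X_i$ together with an orthonormal basis of $\vf$. For $Y\in\vf$, the terms of the two sums that involve no $X_i$ give $\la\Ric_\vf Y,Y\ra$. The others give $\frac12\sum(|\rho(X_i)^tY|^2-|\rho(X_i)Y|^2)$. This proves (i).

In (ii) we have $[\p,\p]_\m=0$ and $[\m,\m]_\m\subset\vf$. So the second and fourth terms of the polarized formula \eqref{besse} vanish when one argument is in $\p$. There remain
\begin{align*}
\Rc(X,X)&=-\tfrac12\tr(\rho(X)^t\rho(X))-\tfrac12\big(B_\uf(X,X)+\tr(\rho(X)^2)\big),\\
\Rc(X,Y)&=-\tfrac12\tr(\rho(X)^t\ad_\vf Y)\qquad(Y\in\vf).
\end{align*}
A derivation preserves each term of the lower central series of $\vf$, while $\ad_\vf Y$ maps each term into the next. Hence the last trace is zero if $\rho(X)^t$ is a derivation.
\end{proof}

Now let $\vf$ be any metric nilpotent Lie algebra, with bracket $\mu\in\Lambda^2\vf^*\otimes\vf$. The natural representation $\pi$ of $\mathfrak{gl}(\vf)$ on this space is given by $\pi(E)\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$. We use the norm $|\mu|^2=\sum_{k,l}|\mu(Z_k,Z_l)|^2$, for which $\pi(E)^t=\pi(E^t)$. Only the two sums in \eqref{besse} survive, and they say that
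\begin{equation}\label{moment}
\tr(\Ric_\vf E)=\tfrac14\la\pi(E)\mu,\mu\ra\qquad\text{for all }E\in\mathfrak{gl}(\vf).
\end{equation}
A derivation $E$ satisfies $\pi(E)\mu=0$. This gives two identities familiar from the work of Heber and Lauret \cite{H,L11}:
\begin{equation}\label{der}
\tr(\Ric_\vf E)=0,\qquad\tr(\Ric_\vf[E,E^t])=\tfrac14|\pi(E^t)\mu|^2\qquad(E\in\Der(\vf)).
\end{equation}
The next lemma is the convexity argument of Kempf and Ness \cite{KN}; see also \cite{H}.

\begin{lemma}\label{convex}
Let $q$ be an inner product on a nilpotent Lie algebra $\vf$, with Ricci operator $R$.
\begin{enumerate}
\item[(i)] If $\varphi$ is symmetric and positive definite and $\varphi^*q$ also has Ricci operator $R$, then $\varphi\in\Aut(\vf)$.
\item[(ii)] The centralizer of $R$ in $\Aut(\vf)$ is \emph{self-adjoint}, that is, closed under transposition.
\end{enumerate}
\end{lemma}

\begin{proof}
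(i) Write $\varphi=e^E$ with $E$ symmetric, and set $\mu_t=e^{t\pi(E)}\mu$ and $f(t)=\la\pi(E)\mu_t,\mu_t\ra$. The map $\varphi:(\vf,\mu,\varphi^*q)\to(\vf,\mu_1,q)$ is an isometric isomorphism, so \eqref{moment} gives $f(1)=4\tr(\varphi R\varphi^{-1}E)=4\tr(RE)=f(0)$. Since $f'(t)=2|\pi(E)\mu_t|^2$, it follows that $\pi(E)\mu=0$.

(ii) If $\alpha\in\Aut(\vf)$ commutes with $R$, then $\alpha^*q$ has Ricci operator $R$. By (i), $(\alpha^t\alpha)^{1/2}$ is an automorphism. Hence so is $\alpha^t$, and it commutes with $R=R^t$.
\end{proof}

\subsection{Einstein solvmanifolds}
From now on $(S,g)$ is as in the Main Theorem, scaled so that $\Ric=-\Id$. Let $\n=[\s,\s]$ and $\af=\n^\perp$, and let $H\in\af$ be the mean curvature vector.

\begin{thm}[Lauret \cite{L10}, Heber {\cite[\S4]{H}}]\label{HL}
The subspace $\af$ is an abelian subalgebra. For $0\ne A\in\af$, the operator $\ad_\s A$ is normal and has nonzero symmetric part. The symmetric part of $\ad_\s H$ is positive definite on $\n$.
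\end{thm}

\begin{cor}\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] If $X\in\s$ and all eigenvalues of $\ad_\s X$ lie in $i\R$, then $X\in\n$. The centralizer of $H$ in $\s$ is $\af$, and $\s$ has trivial center.
\item[(ii)] Each element of $H+\n$ is the mean curvature vector of the pullback of $g$ by some inner automorphism.
\item[(iii)] \emph{(Heber \cite[\S5]{H})} Every left-invariant metric $g'$ on $S$ with $\Ric=-\Id$ equals $\psi^*g$ for some $\psi\in\Aut(S)$.
\end{enumerate}
\end{cor}

Part (iii) is often quoted only up to isometry. We need the automorphism, so we include the argument.

\begin{proof}
(i) By Lie's theorem, $\ad_\s X$ has the same eigenvalues as $\ad_\s A$, where $A$ is the $\af$-component of $X$. This gives the first claim. The second holds because $\ad H$ is invertible on $\n$. The center therefore lies in $\n\cap\af=0$.

(ii) We must show that $H+\n\subset\Ad(N)H$. Let $Y$ lie in the $k$th term $\n^k$ of the lower central series, and choose $Y'\in\n^k$ with $[H,Y']=Y$. Then $e^{\ad Y'}(H+Y)\in H+\n^{k+1}$. Iterating, we conjugate $H+Y$ to $H$.

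(iii) The $g'$-orthogonal complement of $\n$ meets $H+\n$, so by (ii) we may assume that it contains $H$. It is abelian, so it equals $\af$. For $A\in\af$, the operator $\rho(A)=\ad A|_\n$ is normal for both metrics, and so has the same transpose $2\rho(A)^\R-\rho(A)$ for both. Apply Lemma~\ref{ricci} to $\af\ltimes\n$, with $\lf=0$. By its part (ii), the metrics agree on $\af$, so they have the same mean curvature vector. By its part (i), both restrictions to $\n$ have Ricci operator $\rho(H)^\R-\Id$. Thus $g'|_\n=\varphi^*(g|_\n)$ for a positive definite symmetric $\varphi\in\Aut(\n)$, by Lemma~\ref{convex}. The equality of transposes means that $\varphi^2$, and hence $\varphi$, commutes with $\rho(\af)$. So $\Id_\af\oplus\varphi$ is an automorphism of $\s$ that pulls $g$ back to $g'$.

This automorphism integrates to $S$, because the universal cover $\exp(\af)\ltimes\exp(\n)$ has trivial center and therefore equals $S$. Indeed, if $\exp A\exp Y$ is central, then $e^{\ad A}=e^{-\ad Y}$ is unipotent, and (i) gives first $A=0$ and then $Y=0$.
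\end{proof}

\subsection{Self-adjoint groups}
A linear group is \emph{fully reducible} if each invariant subspace has an invariant complement. Compact groups and self-adjoint groups are examples.

\begin{thm}[Mostow \cite{M}; see also {\cite[\S1]{BHC}}]\label{mostow}
Let $\Gamma_1\subset\dots\subset\Gamma_r$ be fully reducible real algebraic subgroups of $GL(V)$. Then all the $\Gamma_i$ are self-adjoint for some inner product $q$ on $V$. If $\Gamma_r$ is self-adjoint for a given inner product $q_0$, one can take $q=\gamma^*q_0$ with $\gamma\in\Gamma_r$.
\end{thm}

The last sentence follows from the preceding one in the usual way. The groups $\Gamma_r\cap O(q)$ and $\Gamma_r\cap O(q_0)$ are maximal compact in $\Gamma_r$, so they become the same group $K$ once $q_0$ is replaced by some $\gamma^*q_0$. For either inner product, the symmetric elements of $\operatorname{Lie}(\Gamma_r)$ form the orthogonal complement of $\kf$ under the trace form. By polar decomposition, the two transpositions then agree on $\Gamma_r$.

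\section{The Main Theorem}\label{main}

Fix a left-invariant metric $h$ on $S$. Let $G=\Isom(S,h)$, and let $L$ be the isotropy group of the identity. Then $L$ is compact, $S=G/L$, and $\g=\lf\oplus\s$ as vector spaces. For $0\neq X\in\lf$, the operator $\ad_\g X$ is semisimple with eigenvalues in $i\R$, and it is nonzero because the isotropy representation is faithful.

\begin{thm}\label{mainthm}
The space $G/L$ carries a $G$-invariant metric with $\Ric=-\Id$.
\end{thm}

Such a metric is left-invariant on $S$, so it has the form $\psi^*g$ by Corollary~\ref{basic}(iii). Thus Theorem~\ref{mainthm} implies the Main Theorem.

\subsection{Splitting the isometry algebra}
Let $\rf$ be the radical of $\g$ and put $\vf=[\g,\rf]$. Recall that $\vf$ is a nilpotent ideal, invariant under all automorphisms of $\g$, that it acts trivially on every irreducible finite-dimensional $\g$-module, and that $\g/\vf$ is reductive. The case $\vf=0$ is allowed. We write $\rho(X)=\ad X|_\vf$ for $X\in\g$.

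\begin{prop}\label{split}
We have $\vf\subset\n$, and $\g=\uf\ltimes\vf$ for an $\Ad(L)$-invariant reductive subalgebra $\uf\supset\lf$. After $g$ is pulled back by an inner automorphism of $S$, the following hold.
\begin{enumerate}
\item[(i)] For each $W$ in the center $\z$ of $\uf$, the operator $\rho(W)$ is semisimple and $\rho(W)^\R$ is $g$-symmetric.
\item[(ii)] The decomposition $\s=(\s\cap\uf)\oplus\vf$ is $g$-orthogonal.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The inclusion $\vf\subset\n$.} The subalgebra $\ff=\s+\rf$ is solvable, so $\ad_\g\ff$ can be triangularized over $\C$. Elements of $\n$ and of $\vf$ then have zero diagonal. Write a given element of $\vf$ as $X+X'$ with $X\in\lf$ and $X'\in\s$. Both summands lie in $\ff$, and their diagonals are opposite. So the eigenvalues of $\ad X'$ lie in $i\R$, and $X'\in\n$ by Corollary~\ref{basic}(i). Now the semisimple operator $\ad X$ has zero diagonal, so $X=0$. Hence $\vf\subset\n$, and consequently $[\ff,\ff]\subset\n$.

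\emph{The subalgebra $\uf$.} Let $\mathcal C$ be the set of $Z\in\rf$ such that all eigenvalues of $\rho(Z)$ have positive real part. On each composition factor of the $\g$-module $\vf\otimes\C$, the radical acts by scalars, by Schur's lemma. So $\mathcal C$ is convex. To see that it is nonempty we use a trace argument from \cite{GJ}. Write $H=H'+H''$ with $H'$ in a Levi factor and $H''\in\rf$. On a composition factor $H'$ is traceless, so $H''$ acts by the mean of the eigenvalues of $H$ there. These have positive real part by Theorem~\ref{HL}, since $\vf\subset\n$. Thus $H''\in\mathcal C$.

The set $\mathcal C$ is $\Ad(L)$-invariant, so averaging over $L$ gives an $\Ad(L)$-fixed element $Z\in\mathcal C$. Let $\uf=\ker\ad Z$. This subalgebra is $\Ad(L)$-invariant, contains $\lf$, and has $Z$ in its center. Since $\ad Z$ maps $\g$ into $\vf$ and is invertible on $\vf$, we have $\g=\uf\ltimes\vf$. So $\uf\cong\g/\vf$ is reductive, and $\z\subset\rf$.

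\emph{Properties (i) and (ii).} Let $\tf=\lf\cap\ff$, so that $\ff=\tf\oplus\s$. The affine space $(H+\n)\cap\uf$ is nonempty because $\vf\subset\n$. As $[\tf,\s]\subset\n$, it is preserved by the closure of the subgroup of $L$ generated by $\exp\tf$. This compact group fixes one of its points. By Corollary~\ref{basic}(ii), we may therefore assume that $H\in\uf$ and $[\tf,H]=0$.

The centralizer of $H$ in $\ff=\tf\oplus\af\oplus\n$ is now $\tf\oplus\af$. It is abelian, since it meets $[\ff,\ff]\subset\n$ trivially, and it contains $\z$. So each $W\in\z$ is a sum of commuting elements $X\in\tf$ and $A\in\af$. Hence $\ad W|_\s$ is semisimple, and its real part is the symmetric operator $(\ad_\s A)^\R=\Sym\ad_\s A$. This proves (i). For $W=Z$, this symmetric operator has kernel $\s\cap\uf$ and image $\vf$, which proves (ii).
\end{proof}

By Proposition~\ref{split}, the following lemma applies to $g$, with $\bfr=\s\cap\uf$.

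\begin{key}\label{key}
Let a reductive Lie algebra $\uf=[\uf,\uf]\oplus\z$ act on a nilpotent Lie algebra $\vf$ by $\rho:\uf\to\Der(\vf)$, and let $\bfr\subset\uf$ be a subalgebra. Suppose that $\bfr\ltimes\vf$ has an inner product such that
\begin{itemize}
\item $\bfr\perp\vf$ and $\Ric=-\Id$;
\item for each $W\in\z$, the operator $\rho(W)$ is semisimple with symmetric real part.
\end{itemize}
Let $H_0$ be the $\z$-component of the mean curvature vector $H\in\bfr$, and let $D=\rho(H_0)^\R$. Then the induced inner product on $\vf$ satisfies
$$\Ric_\vf=D-\Id.$$
\end{key}

\subsection{Constructing the invariant Einstein metric}

\begin{proof}[Proof of Theorem~\ref{mainthm}, assuming the Key Lemma]
Take $\uf$ and $g$ as in Proposition~\ref{split}, and $H_0$ and $D$ as in the Key Lemma. By \eqref{der},
\begin{equation}\label{preE}
\tr(DE)=\tr E\qquad\text{for all }E\in\Der(\vf).
\end{equation}
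(This is the equation defining a pre-Einstein derivation in \cite{N}.) The vector space $\{\rho(W)^\R:W\in\z\}$ consists of derivations, is normalized by $\Ad(L)|_\vf$, and has positive definite trace form. So $D$ is its only element satisfying \eqref{preE}, and therefore $D$ commutes with $\Ad(L)|_\vf$. It also commutes with $\rho(\uf)$.

\emph{Choosing the inner product on $\vf$.} Let $U\subset GL(\g)$ be the connected group with Lie algebra $\ad\uf$, and let $\Aut(\vf)^D$ be the centralizer of $D$ in $\Aut(\vf)$. With the bar denoting Zariski closure, consider the real algebraic groups
$$\Ad(L)\ \subset\ \overline{\Ad(L)\,U}\ \subset\ GL(\uf)\times\Aut(\vf)^D.$$
The first is compact. The second is fully reducible: $U$ is, because $\uf$ is reductive and $\z$ acts semisimply, and $U$ has finite index in $\Ad(L)U$. By Lemma~\ref{convex}(ii), the third is self-adjoint for the orthogonal sum of $g|_\vf$ and any inner product on $\uf$.

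Theorem~\ref{mostow} gives an inner product $q$ on $\g$ for which all three groups are self-adjoint, such that $\uf\perp\vf$ and $q|_\vf$ is the pullback of $g|_\vf$ by an element of $\Aut(\vf)^D$. In particular, $q|_\vf$ still has Ricci operator $D-\Id$. From now on transposes refer to $q$. Being compact and self-adjoint, $\Ad(L)$ is orthogonal. Moreover,
\begin{equation}\label{skew}
\lf=\{X\in\uf:\ad X\text{ is skew-symmetric}\}.
\end{equation}
To see this, recall that $\g=\lf\oplus\s$, and suppose that $X\in\s$ has $\ad X$ skew-symmetric. By Corollary~\ref{basic}(i), $X\in\n$. So $\ad_\s X$ is nilpotent and skew-symmetric, hence zero, and $X=0$.

\emph{Choosing the complement $\p$.} The Lie algebra $\h$ of the second group is the algebraic hull of $\ad\uf$. Its center contains $\ad\z$, and $[\h,\h]=\ad[\uf,\uf]$ by \cite[7.9]{Borel}. Transposition preserves $\h$, and so preserves both its center and $[\h,\h]$. Thus $[\uf,\uf]=\kf_1\oplus\p_1$, where $\ad\kf_1$ is skew-symmetric and $\ad\p_1$ is symmetric. By \eqref{skew}, $[\p_1,\p_1]\subset\kf_1\subset\lf$. We can therefore choose an $\Ad(L)$-invariant subspace $\p\subset\p_1\oplus\z$ with $\uf=\lf\oplus\p$, and then $[\p,\p]\subset\lf$.

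For $X\in\p_1\oplus\z$, the operator $\ad X$ is the sum of a symmetric element of $\h$ and a central element that vanishes on $\uf$. Hence
\begin{equation}\label{normal}
\ad_\uf X\text{ is symmetric},\qquad\rho(X)\text{ is normal},\qquad\rho(X)^t\in\Der(\vf).
\end{equation}

\emph{The metric.} Define an $\Ad(L)$-invariant bilinear form on $\uf$ by
$$\beta(X,Y)=\tfrac12\tr\big(\Sym(\ad_\uf X)\Sym(\ad_\uf Y)\big)+\tr\big(\Sym\rho(X)\,\Sym\rho(Y)\big).$$
It is positive semidefinite, and its kernel is $\lf$ by \eqref{skew}. So the orthogonal sum of $\beta|_\p$ and $q|_\vf$ is an $\Ad(L)$-invariant inner product on $\m=\p\oplus\vf$. It defines a $G$-invariant metric on $G/L$. By Lemma~\ref{ricci}(ii) and \eqref{normal},
$$\Rc(X,X)=-\beta(X,X)\quad\text{and}\quad\Rc(X,\vf)=0\qquad\text{for }X\in\p.$$

It remains to compute $\Rc$ on $\vf$. Let $\widetilde H$ be the $\p$-component of $H_0\in\lf\oplus\p$. By \eqref{skew} and \eqref{normal}, $\Sym\rho(\widetilde H)=\Sym\rho(H_0)=D$. Using \eqref{preE} and the unimodularity of $\uf$, we find for $X\in\p$ that
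$$\beta(\widetilde H,X)=\beta(H_0,X)=\tr(D\rho(X))=\tr\rho(X)=\tr\ad X.$$
So $\widetilde H$ is the mean curvature vector of the new metric. The commutators in Lemma~\ref{ricci}(i) vanish by \eqref{normal}, and $\Rc|_{\vf\times\vf}$ is represented by $(D-\Id)-D=-\Id$.
\end{proof}

\section{Proof of the Key Lemma~\ref{key}}\label{keyproof}

\begin{proof}
The operator $D$ is a symmetric derivation of $\vf$ that commutes with $\rho(\uf)$. We show that the symmetric operator
$$T=\Ric_\vf+\Id-D$$
vanishes. Let $\{X_i\}$ be an orthonormal basis of $\bfr$, and consider the derivations $E_i=\rho(X_i)$ and $F=\rho(H)-D$. By Lemma~\ref{ricci}(i), applied to $\bfr\ltimes\vf$ with $\lf=0$, the Einstein equation on $\vf$ reads
\begin{equation}\label{T}
T=\Sym F-\tfrac12\sum_i[E_i,E_i^t].
\end{equation}

Let $V$ be an eigenspace of $D$. It is invariant under the operators in $\rho(\uf)$ and, since $D$ is symmetric, under their transposes. So each $[E_i,E_i^t]$ is traceless on $V$. The same is true of
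$$F=\rho(H-H_0)+(\rho(H_0)-D),$$
because $H-H_0\in[\uf,\uf]$ and $\rho(H_0)-D$ is a real operator with eigenvalues in $i\R$. By \eqref{T}, $T$ preserves every eigenspace of $D$ and is traceless on it. Hence $\tr(T(\Id-D))=0$. Combining this with \eqref{T} and \eqref{der}, we obtain
$$\tr T^2=\tr(\Ric_\vf T)=-\tfrac18\sum_i|\pi(E_i^t)\mu|^2\le0.$$
Therefore $T=0$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
With $T=0$, equation \eqref{T} expresses $\sum[E_i,E_i^t]$ in terms of the mean curvature vector. An identity of this kind lies behind Tamaru's Einstein submanifolds of symmetric spaces \cite{T}, and Kerr and Payne \cite{KP} isolate it as a hypothesis, the Jacobi Star Condition. In the present setting it is forced by the Einstein equation, because the action of $\bfr$ on $\vf$ extends to a reductive algebra.
\end{remark}

\end{document}
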